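\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fak}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{stw}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{konw}[thm]{Convention}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\UTB}{\textnormal{UTB}}
\newcommand{\PA}{\textnormal{PA}}
\newcommand{\ZFC}{\textnormal{ZFC}}
\newcommand{\Form}{\textnormal{Form}}
\newcommand{\SSy}{\textnormal{SSy}}
\newcommand{\Con}{\textnormal{Con}}
\newcommand{\tp}{\textnormal{tp}}
\newcommand{\IS}{\textnormal{I}\Sigma_1}
\newcommand{\fCT}{\mathfrak{CT}^-}
\newcommand{\fUTB}{\mathfrak{UTB}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
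\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\res}{{\upharpoonright}}

\title{Separating the models of two weak theories of truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a theory $Th$, let $\mathfrak{Th}$ be the class of nonstandard models of $\PA$ expandable to $Th$. Łełyk and Wcisło proved that $\fCT\subseteq\fUTB$ and left open whether the two classes differ. We prove in $\ZFC$ that they do: every countable model of $\PA$ has, in every uncountable cardinality, an elementary extension in $\fUTB\setminus\fCT$. Neither cardinality assumption can be dropped. We also show that a countable theory $Th\supseteq\PA$ satisfies $\mathfrak{Th}\subseteq\fCT$ only if it defines a compositional truth predicate. Finally, we settle the three conjectures of Łełyk and Wcisło on closure properties of $\fCT$. Two of them are true and one is false.
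\end{abstract}

\section{Introduction}

The compositional theory of truth $\CT^-$ and the disquotational theory $\UTB$ are both conservative over $\PA$. The first has Tarski's clauses for all sentences, but no induction for the truth predicate. The second has full induction, but constrains the truth predicate only on instances of standard formulae. One can compare them by asking which models of $\PA$ they can be added to.

Countable models do not tell them apart. By the theorems of Barwise--Schlipf, Kotlarski--Krajewski--Lachlan \cite{KKL} and Lachlan \cite{Lachlan}, a countable nonstandard model expands to either theory exactly when it is recursively saturated. For models of arbitrary cardinality Łełyk and Wcisło \cite{LW}, strengthening a theorem of Smith \cite{Smith}, proved that $\fCT\subseteq\fUTB$. This was the only inclusion in their hierarchy which they did not show to be strict. With it, our main result gives
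\begin{equation}\tag{$\ast$}
\mathfrak{PA}\supset\mathfrak{TB}\supset\mathfrak{RS}\supset\fUTB\supset\fCT,
\end{equation}
where $\mathfrak{RS}$ is the class of recursively saturated models and every inclusion is strict. In classical terminology, a model with a partial inductive satisfaction class need not have a full satisfaction class.

\subsection{Comments on the Main Result}

We prove that every countable model of $\PA$ has elementary extensions in $\fUTB\setminus\fCT$ of all uncountable cardinalities (Theorem \ref{main}). It is natural to ask for the same conclusion over an arbitrary base model. That statement is false: the two classes agree on all elementary extensions of an $\aleph_1$-saturated model. They also agree on all models whose standard system is countable and closed under the Turing jump (Theorem \ref{positive}).

The argument applies to theories other than $\UTB$. If all models of a countable theory $Th\supseteq\PA$ expand to $\CT^-$, then $Th$ already defines a $\CT^-$ predicate (Corollary \ref{theories}). Results of this form were known for recursive saturation in place of expandability to $\CT^-$. They are due to Kossak \cite{Kossak} for theories with full induction, and to Łełyk and Wcisło \cite{LW2} in general.

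As a possible route to the separation, \cite{LW} lists three properties of $\fUTB$ and conjectures that $\fCT$ has none of them:
\begin{enumerate}
\item each member has an elementary end extension in the class;
\item the class is closed under cofinal extensions;
\item the class contains all recursively saturated models of countable cofinality.
\end{enumerate}
Theorem \ref{closure} shows that (1) holds for $\fCT$, that (2) fails over every completion of $\PA$, and that (3) fails over exactly those completions which are inconsistent with $\CT_0$.

To our knowledge the separation and these conjectures have remained open. The closest earlier results are the following. Kaufmann's rather classless models \cite{Kaufmann} are recursively saturated and lie outside $\fCT$ by \cite{Smith}, but they lie outside $\fUTB$ too. Kossak and Wcisło \cite{KW} simplified the proof that $\fCT\subseteq\fUTB$ and found a partial truth predicate which extends to no full one. Their obstruction concerns the given predicate rather than the underlying model.

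Our starting point is that every $\CT^-$ predicate is \emph{separable}: its trace on any coded $\omega$-sequence is coded. The notion and this consequence of Smith's work come from Abdul-Quader and Łełyk \cite{AL}. We construct models in which every separable set is definable. The construction follows the pattern of Kaufmann's $\diamondsuit$-argument \cite{Kaufmann} and of Shelah's elimination of $\diamondsuit$ \cite{Shelah}. Its successor step uses generic enumerations in the manner of Ash, Knight, Manasse and Slaman \cite{AKMS} and Chisholm \cite{Chisholm}.

\subsection{Structure of the paper}

Section \ref{sect: not} fixes notation and lists the results we quote. Section \ref{sect: easy} collects simple facts about truth classes. Section \ref{sect: main} proves the separation. Section \ref{sect: limits} shows where it stops and treats the three conjectures.

\section{Notation and definitions}\label{sect: not}

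\begin{konw}
\begin{enumerate}
\item All models of $\PA$ are nonstandard. \emph{Definable} means definable with parameters.
\item $\cL$ is a countable language extending $\cL_{\PA}$. Adding dummy symbols if necessary, we assume that it is recursive. $\cM,\cN,\cK$ are $\cL$-structures whose arithmetical reducts $M,N,K$ satisfy $\PA$. Induction for $\cL$ is assumed only when we write $\cM\models\PA^*$. A set $X\subseteq M$ is \df{inductive} if $(M,X)\models\PA^*$.
\item We write $x\in b$ for membership in a coded set and $(s)_i$ for the $i$-th term of a coded sequence. We put $A_s=\{(s)_i : i\in\omega\}$. For an external set $A$ we put $b\cap A=\{x\in A: x\in b\}$. The standard system is $\SSy(M)=\{b\cap\omega : b\in M\}$. A set is \df{piecewise coded} if its intersection with each $[0,b]$ is coded.
\item Expressions are identified with their codes. The numeral of $a$ is $\num{a}$, and the value of a closed term $t$ is $t^\circ$. The \df{depth} of a formula counts nested connectives and quantifiers and ignores terms. We fix a variable $v$ and let $\Form(M)$ be the set of arithmetical formulae of $M$ with at most $v$ free.
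\end{enumerate}
\end{konw}

We use the axioms of \cite{LW}. In particular, no regularity axiom is assumed.

\begin{defin}
$\UTB$ is $\PA$ with full induction for a new predicate $T$ and the axioms $\forall\bar t\,(T\phi(\bar t)\equiv\phi(\bar t^\circ))$ for standard arithmetical $\phi$. The theory $\CT^-$ is $\PA$ with the following axioms, stated for all arithmetical sentences:
\begin{align*}
T(s\mathrel{R}t)&\equiv s^\circ\mathrel{R}t^\circ, & T(\neg\phi)&\equiv\neg T\phi,\\
T(\phi\otimes\psi)&\equiv T\phi\otimes T\psi, & T(Qx\,\phi(x))&\equiv Qt\ T\phi(t).
\end{align*}
Here $R\in\{=,\leq\}$, $\otimes\in\{\wedge,\vee\}$, $Q\in\{\exists,\forall\}$, and $s,t$ range over closed terms. $\CT$ is $\CT^-$ with full induction. $\CT_0$ is $\CT^-$ with the axiom that $T$ is piecewise coded (equivalently, with $\Delta_0$-induction for $T$). A \df{truth class} on $M$ is a set $T$ of sentences of $M$ with $(M,T)\models\CT^-$.
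\end{defin}

\begin{defin}
Let $\Gamma(v,y)$ be the formula, with a new predicate $P$, which says: $v$ is a sentence of depth less than $y$, and the right-hand side of the axiom of $\CT^-$ for $v$ holds with $P$ in place of $T$. For $X\subseteq M$ and $k\in M$ put
$$\Gamma_k(X)=\{a : (M,X)\models\Gamma(a,k)\}.$$
We call $X$ a \df{$k$-truth class} if $X=\Gamma_k(X)$. By $X\res k$ we mean the set of sentences in $X$ of depth less than $k$.
\end{defin}

The clause for a sentence refers only to sentences of smaller depth. This gives the following two properties, the second by induction on depth.
\begin{itemize}
\item[(T1)] The empty set is a $0$-truth class. If $X$ is a $k$-truth class, then $\Gamma_{k+1}(X)$ is a $(k+1)$-truth class, and $X\res j$ is a $j$-truth class for $j\leq k$.
\item[(T2)] If $X$ is a $k$-truth class, $Y$ is an $l$-truth class, $k\leq l$ and $(M,X,Y)\models\PA^*$, then $X=Y\res k$.
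\end{itemize}

\begin{defin}[\cite{AL}]
A set $X\subseteq M$ is \df{separable} if $\{i\in\omega:(s)_i\in X\}\in\SSy(M)$ for every $s\in M$.
\end{defin}

Equivalently, for every $s$ there is $b$ with $X\cap A_s=b\cap A_s$. Indeed, if $z$ codes $\{i\in\omega:(s)_i\in X\}$ and $e$ is nonstandard, let $b$ consist of those $(s)_i$ with $i<e$ and $i\in z$ which differ from all earlier terms of $s$. The converse is clear. Separable sets are closed under intersections with $M$-definable sets and under preimages by $M$-definable functions.

For the next four facts see \cite{Kaye} and \cite{KS}.

\begin{fak}\label{sat}
$\SSy(M)$ is closed under joins and Turing reducibility. If $\cM$ is recursively saturated, then the type of each finite tuple belongs to $\SSy(M)$, and $\cM$ realises every finitely satisfiable type over a finite tuple which belongs to $\SSy(M)$. Models in $\fUTB$ are recursively saturated. Countable recursively saturated models are resplendent.
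\end{fak}

An elementary extension $\cM\prec\cN$ is \df{conservative} if $X\cap M$ is definable in $\cM$ whenever $X$ is definable in $\cN$.

\begin{fak}[MacDowell--Specker, Gaifman, Phillips]\label{mds}
Every $\cM\models\PA^*$ has a proper conservative extension of the same cardinality. Conservative extensions of models of $\PA^*$ are end extensions.
\end{fak}

A \df{conservative chain} is a continuous elementary chain $(\cK_\alpha)_{\alpha<\lambda}$ of models of $\PA^*$ in which each $\cK_{\alpha+1}$ is a proper conservative extension of $\cK_\alpha$.

\begin{fak}[Schmerl]\label{classless}
If $\cK$ is the union of a conservative chain whose length has uncountable cofinality, then every piecewise coded $X\subseteq K$ is definable in $\cK$.
\end{fak}

To recall the reason: each $X\cap K_\alpha$ is definable in $\cK_\alpha$. By pressing down, for cofinally many $\alpha$ the parameters can be taken from one fixed $K_\beta$. These definitions agree on $K_\beta$, hence everywhere.

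\begin{fak}\label{cofinal}
\begin{enumerate}
\item (Gaifman) If $M\prec N$ and $K$ is the initial segment of $N$ in which $M$ is cofinal, then $M\preceq K\preceq N$.
\item (Smoryński--Stavi) A cofinal elementary extension of a recursively saturated model of $\PA$ is recursively saturated.
\item (Kotlarski, Schmerl) If $M\preceq K$ is cofinal and $X\subseteq M$ is inductive, then there is a unique $\overline X\subseteq K$ with $(M,X)\preceq(K,\overline X)$.
\end{enumerate}
\end{fak}

\begin{fak}[Leigh {\cite[Theorem 1]{Leigh}}]\label{leigh}
Let $\CT^-[\IS]$ be $\CT^-$ with $\IS$ in place of $\PA$. Then $\PA$ proves that every arithmetical theorem of $\CT^-[\IS]$ is a theorem of $\IS$.
\end{fak}

We also need two set-theoretic results. The first follows from Keisler's completeness theorem for $L_{\omega_1\omega}(Q)$, where $Q$ means ``there are uncountably many''.

\begin{fak}[Keisler \cite{Keisler}]\label{keisler}
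If a sentence of $L_{\omega_1\omega}(Q)$ has a model in some forcing extension of the universe, then it has a model.
\end{fak}

\begin{fak}[Baumgartner--Malitz--Reinhardt \cite{BMR}]\label{bmr}
If a tree has no uncountable chain, then some c.c.c.\ forcing adds a function from the tree to $\omega$ which is injective on every chain.
\end{fak}

\section{Easy or classical results}\label{sect: easy}

Let $T$ be a truth class on $M$. For $\phi\in\Form(M)$ put
$$\phi^T=\{t^\circ : t\text{ is a closed term of $M$ and }\phi(t)\in T\}.$$
If $\delta$ is a standard formula of $\cL_{\PA}\cup\{P\}$, let $\delta[\phi]$ be obtained by replacing each $P(t)$ with
$$\exists w\,\bigl(w=t\wedge\exists v\,(v=w\wedge\phi)\bigr),$$
where $w$ is a fresh variable. With this translation, the commutativity lemma of \cite{LW} needs no extensionality assumption.

\begin{lem}\label{comm}
For all closed terms $\bar t$ of $M$,
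$$\delta[\phi](\bar t)\in T\iff(M,\phi^T)\models\delta(\bar t^\circ).$$
The same holds for several predicate letters. Hence every subset of $M$ definable in $(M,\phi_1^T,\ldots,\phi_n^T)$ has the form $\psi^T$.
\end{lem}

\begin{proof}
For a closed term $t$, the translation of $P(t)$ is in $T$ iff $\phi(t')\in T$ for some $t'$ with the same value as $t$, that is, iff $t^\circ\in\phi^T$. The rest is an external induction on $\delta$.
\end{proof}

Define, by recursion in $M$,
$$\tau_0=\neg(v=v),\qquad\tau_{k+1}=\Gamma[\tau_k](v,\num{k+1}).$$
By Lemma \ref{comm}, $\tau_0^T=\emptyset$ and $\tau_{k+1}^T=\Gamma_{k+1}(\tau_k^T)$ for all $k\in M$.

\begin{lem}\label{climb}
Let $T$ be a truth class on $M$ and let $d\in M$. Suppose that $\{k\leq d:f(k)\in T\}$ is coded for every $M$-definable function $f$. Then $\tau_d^T$ is a $d$-truth class. If moreover every piecewise coded subset of $M$ is inductive, then $\tau_d^T$ is piecewise coded.
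\end{lem}

\begin{proof}
For standard $\delta(y)$, the set $\{k\leq d:(M,\tau_k^T)\models\delta(k)\}$ is coded: apply the hypothesis to $f(k)=\delta[\tau_k](\num{k})$. So we may use induction on $k\leq d$ for first-order properties of $(M,\tau_k^T,k)$. The first claim now follows from (T1). For the second, if $\tau_k^T$ is piecewise coded, then it is inductive, and so $\Gamma_{k+1}(\tau_k^T)$ is piecewise coded.
\end{proof}

\begin{lem}\label{partial}
\begin{enumerate}
\item $M\in\fUTB$ iff $M$ has an inductive $c$-truth class for some nonstandard $c$. Every countable model has a countable elementary extension with such a class.
\item If $S$ is an inductive $c$-truth class on $M$, then no truth class is definable in $(M,S)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For nonstandard $c$, an inductive $c$-truth class satisfies the biconditionals of $\UTB$ by external induction on formulae. For standard $k$, the formula $\tau_k$ is standard and defines a $k$-truth class. So if $(M,V)\models\UTB$, then $\{a:\tau_k(\num{a})\in V\}$ is a $k$-truth class for all standard $k$, and by overspill for some nonstandard $k$. The last claim follows from the same observation on $\tau_k$ by compactness.

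(2) Suppose that a truth class $T$ is definable in $(M,S)$. By Lemma \ref{climb} and (T2), $S=\tau_c^T$. By Lemma \ref{comm}, the set $\{\phi\in\Form(M):\phi\notin\phi^T\}$, being definable in $(M,S)$, equals some $\psi^T$. Then $\psi\in\psi^T$ iff $\psi\notin\psi^T$.
\end{proof}

The next lemma is derived in \cite{AL} from Smith's saturation theorem \cite{Smith}. As the axioms used there differ from ours, we include a proof. It is Lachlan's argument, in the form given in \cite{KW}.

\begin{lem}\label{separable}
Every truth class is separable.
\end{lem}

\begin{proof}
Let $T$ be a truth class on $M$ and let $s\in M$. Let $\psi_i$ be $(s)_i$ if this is a sentence, and $0=1$ otherwise. Put $\beta_n(v)=\bigwedge_{i\leq n}(\num{i}\in v\equiv\psi_i)$. For standard $n$ we have $\beta_n(t)\in T$ iff $t^\circ\in B_n$, where
$$B_n=\{b:\text{for all }i\leq n,\ i\in b\text{ iff }(s)_i\in T\}.$$
The sets $B_n$ are nonempty and decreasing. Suppose, for a contradiction, that $\bigcap_{n\in\omega}B_n=\emptyset$.

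For $\gamma\in\Form(M)$ let $\alpha_n$ be the sentence $\neg\exists v\,\gamma\vee\exists v\,(\gamma\wedge\neg\beta_n)$. For standard $n$, it is in $T$ iff $\gamma^T=\emptyset$ or $\gamma^T\not\subseteq B_n$. So there is a least standard $n$ with $\alpha_n\in T$; call it $r(\gamma)$. Fix a nonstandard $e$ and let $\gamma^+=\chi_0$, where
$$\chi_e=\beta_e,\qquad\chi_n=(\alpha_n\wedge\beta_n)\vee(\neg\alpha_n\wedge\chi_{n+1})\quad(n<e).$$
Finitely many uses of the compositional axioms give $(\gamma^+)^T=B_{r(\gamma)}$. Thus $r(\gamma^+)>r(\gamma)$. The map $\gamma\mapsto\gamma^+$ is definable, so we can define $\gamma_0=(v=v)$ and $\gamma_{j+1}=\gamma_j^+$ in $M$. Then $r(\gamma_e)>r(\gamma_{e-1})>\cdots$ is an infinite descending sequence in $\omega$.
\end{proof}

\section{The Main Result}\label{sect: main}

\begin{thm}\label{main}
Let $M\models\PA$ be countable and let $\kappa$ be an uncountable cardinal. Then $M$ has an elementary extension of cardinality $\kappa$ in $\fUTB\setminus\fCT$. If $\kappa>\aleph_1$ has uncountable cofinality, the extension can be taken $\kappa$-like.
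\end{thm}

The heart of the proof is the following lemma, which does not mention truth and assumes no induction for $\cL$.

\begin{lem}[Main Lemma]\label{mainlemma}
Every countable $\cM$ has an elementary extension $\cN$ of cardinality $\aleph_1$ such that every separable subset of $N$ is definable in $\cN$.
\end{lem}

To destroy an undefinable set, we list the whole current model by one coded $\omega$-sequence and keep the trace of the set on that sequence out of the standard system. The next lemma says that this can be done without spoiling earlier steps.

\begin{lem}[Enumeration Lemma]\label{enum}
Let $\cM$ be countable and recursively saturated, let $X\subseteq M$, and let $R$ be a countable family of subsets of $\omega$ disjoint from $\SSy(M)$. Then there are a countable recursively saturated $\cM'\succ\cM$ and $s\in M'$ such that:
\begin{enumerate}
\item $A_s=M$;
\item $R\cap\SSy(M')=\emptyset$;
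\item if $X$ is not definable in $\cM$, then $\{i\in\omega:(s)_i\in X\}\notin\SSy(M')$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of the Main Lemma from the Enumeration Lemma]
\emph{Step 1: the proof under $\diamondsuit$.} Let $(X_\alpha)_{\alpha<\omega_1}$ be a $\diamondsuit$-sequence. We build a continuous elementary chain $(\cM_\alpha)_{\alpha<\omega_1}$ of countable recursively saturated structures, with $\cM\preceq\cM_0$, and elements $s_\alpha\in M_{\alpha+1}$ with $A_{s_\alpha}=M_\alpha$. Each extension is then proper, so we may take the universe of $\cM_\alpha$ to be the ordinal $\omega\cdot(1+\alpha)$. Put
\begin{align*}
r_\beta&=\{i\in\omega:(s_\beta)_i\in X_\beta\},\\
R_\alpha&=\{r_\beta:\beta<\alpha\text{ and }X_\beta\text{ is not definable in }\cM_\beta\}.
\end{align*}
We maintain $R_\alpha\cap\SSy(M_\alpha)=\emptyset$. At successor stages apply Lemma \ref{enum} to $\cM_\alpha$, $X_\alpha$ and $R_\alpha$. At limit stages take unions, which preserves this condition and recursive saturation. Let $\cN$ be the union of the chain.

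Suppose that $X\subseteq N$ is not definable in $\cN$. By $\diamondsuit$ there is $\alpha$ with $M_\alpha=\alpha$, $X\cap\alpha=X_\alpha$ and $(\cM_\alpha,X_\alpha)\prec(\cN,X)$. Then $X_\alpha$ is not definable in $\cM_\alpha$. Hence $\{i\in\omega:(s_\alpha)_i\in X\}=r_\alpha\notin\SSy(N)$, and $X$ is not separable.

\medskip
\emph{Step 2: an infinitary sentence.} We remove $\diamondsuit$ by Shelah's method \cite{Shelah}; see \cite{Enayat} for an exposition. Add to $\cL$ constants for the elements of $M$, a unary predicate $E$ and a binary function symbol $F$. Let $\Psi$ be the sentence of $L_{\omega_1\omega}(Q)$ expressing the following.
\begin{itemize}
\item[(a)] The elementary diagram of $\cM$ holds and the universe is uncountable.
\item[(b)] The sets $A_s$, for $s\in E$, form a chain under inclusion and cover the universe.
\item[(c)] All values of $F$ are standard.
\item[(d)] For all $s\in E$ and all $b$ there is an $\cL$-definable set $Z$ such that $b'\cap A_t=Z\cap A_t$ whenever
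$$t\in E,\quad A_s\subsetneq A_t,\quad b'\cap A_s=b\cap A_s,\quad F(t,b')=F(s,b).$$
\end{itemize}
Standardness, membership in $A_s$ and the existence of a definable $Z$ are all expressed by countable disjunctions.

We claim that the $\cL$-reduct $\cN$ of any model of $\Psi$ satisfies the lemma. It is uncountable and is the union of a chain of countable sets. So it has cardinality $\aleph_1$, and the chain has no countable cofinal part. Let $X\subseteq N$ be separable. For $s\in E$ choose $b_s$ with $X\cap A_s=b_s\cap A_s$. For some $n\in\omega$, the sets $A_s$ with $F(s,b_s)=n$ are cofinal in the chain. Fix one such $s$ and let $Z$ be given by (d) for $s$ and $b_s$. Then $X\cap A_t=Z\cap A_t$ for cofinally many $A_t$, so $X=Z$.

\medskip
\emph{Step 3: $\Psi$ has a model.} By Fact \ref{keisler} we may look for one in a forcing extension. First force $\diamondsuit$, and take $\cN$, $M_\alpha$, $s_\alpha$ from Step 1. Consider the tree of pairs $(\alpha,b\cap M_\alpha)$ with $\alpha<\omega_1$ and $b\in N$, ordered by
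$$(\alpha,Y)<(\beta,Y')\iff\alpha<\beta\text{ and }Y=Y'\cap M_\alpha.$$
The union of the sets along a cofinal branch is separable, because every $A_s$ lies in some $M_\alpha$. It is therefore definable in $\cN$. So the cofinal branches can be listed without repetition as $(B_\xi)_{\xi<\mu}$ with $\mu\leq\omega_1$. Let $Z_\xi$ be the definable set given by $B_\xi$.

The sets $C_\xi=B_\xi\setminus\bigcup_{\eta<\xi}B_\eta$ are pairwise disjoint, and $C_\xi$ is a nonempty final segment of $B_\xi$. For a node $x$, put $x^*=\min C_\xi$ if $x\in C_\xi$, and $x^*=x$ if $x$ lies in no $C_\xi$. The set of all $x^*$ meets each $C_\xi$ in one point, so it has no uncountable chain. By Fact \ref{bmr}, a c.c.c.\ forcing adds a function $G$ from this set to $\omega$ which is injective on chains.

Suppose that $x<y$ and $G(x^*)=G(y^*)$. Both $x^*$ and $y^*$ are $\leq y$, so they are comparable and hence equal. Thus $y^*\leq x<y$, which means that $x$ and $y$ lie in the same $C_\xi$.

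Now put $E=\{s_\alpha:\alpha<\omega_1\}$ and $F(s_\alpha,b)=G\bigl((\alpha,b\cap M_\alpha)^*\bigr)$, and let $F$ be $0$ elsewhere. Conditions (a)--(c) hold, since $\omega_1$ is preserved. For (d), take $Z=Z_\xi$ if $(\alpha,b\cap M_\alpha)\in C_\xi$. If this node lies in no $C_\xi$, the condition is vacuous.
\end{proof}

\begin{proof}[Proof of the Enumeration Lemma]
For $g\in M^\omega$ let $D_g$ be the set of $\cL$-formulae which hold in $\cM$ under the assignment $x_i\mapsto g(i)$. Put $R_g=R$ if $X$ is definable in $\cM$, and $R_g=R\cup\{g^{-1}[X]\}$ otherwise. We first find a surjective $g$ such that $D_g$ computes no member of $R_g$.

Give $M^\omega$ the product topology, with basic open sets $[p]$ for finite sequences $p$. Fix an oracle machine $\Phi$. Say that $p$ \emph{forces} $\Phi(i)=j$ if $\Phi$ has a halting computation on input $i$ with output $j$ in which the oracle is asked only about formulae with free variables among $x_0,\ldots,x_{|p|-1}$, and answers according to their truth at $p$. (Queries which are not formulae are answered negatively.) Then $\Phi^{D_g}(i)=j$ iff some initial segment of $g$ forces this. Moreover, the set of $p\in M^n$ forcing $\Phi(i)=j$ is defined by a recursively enumerable disjunction of $\cL$-formulae, uniformly in $n,i,j$.

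\medskip
\emph{Claim 1. For $r\in R$, the set of $g$ such that $\Phi^{D_g}$ is the characteristic function of $r$ is nowhere dense.}

Suppose that it is dense in $[p]$. Then $i\in r$ iff some $q\supseteq p$ forces $\Phi(i)=1$, and $i\notin r$ iff some $q\supseteq p$ forces $\Phi(i)=0$. Both conditions are recursively enumerable in $\tp(p)$. So $r$ is computable from $\tp(p)$, and $r\in\SSy(M)$ by Fact \ref{sat}. This contradicts $r\in R$.

\medskip
\emph{Claim 2. If $X$ is not definable, the set of $g$ such that $\Phi^{D_g}$ is the characteristic function of $g^{-1}[X]$ is nowhere dense.}

Suppose that it is dense in $[p]$. For $j=0,1$ let
$$Y_j=\{q(i): q\supseteq p,\ i<|q|,\ q\text{ forces }\Phi(i)=j\}.$$
Every $q\supseteq p$ extends to some $g$ in our set, so $Y_1\subseteq X$ and $Y_0\cap X=\emptyset$. Extending $p^\frown a$ to such a $g$ shows that every $a\in M$ lies in $Y_0\cup Y_1$. Each $Y_j$ is defined by a recursively enumerable disjunction of formulae with parameters $p$. By recursive saturation, finitely many of these formulae already cover $M$. Those among them which belong to $Y_1$ define $X$, a contradiction.

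\medskip
There are countably many machines, $R$ is countable, and the surjections are comeagre. So the Baire category theorem gives the required $g$.

Add constants $c_i$ ($i\in\omega$) and $s$ to $\cL$. Add also a function symbol $H_W$ for each index $W$ of a recursive list $\phi_0(x,\bar y),\phi_1(x,\bar y),\ldots$ of $\cL$-formulae, allowing lists whose enumeration gives only finitely many entries. Let $\Sigma$ consist of:
\begin{itemize}
\item the formulae of $D_g$, with $c_i$ in place of $x_i$;
\item the sentences $(s)_{\num{i}}=c_i$;
\item for each $W$ and each entry $\phi_n$ of its list, the sentence
$$\forall\bar y\,\Bigl(\exists x\bigwedge_{i\leq n}\phi_i(x,\bar y)\rightarrow\bigwedge_{i\leq n}\phi_i(H_W(\bar y),\bar y)\Bigr).$$
\end{itemize}
Every finite part of $\Sigma$ holds in an expansion of $\cM$, and $\Sigma$ is recursively enumerable in $D_g$. For $r\in R_g$ consider the type
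$$\{\num{i}\in x:i\in r\}\cup\{\num{i}\notin x:i\in\omega\setminus r\}.$$
If a formula consistent with $\Sigma$ implied this type over $\Sigma$, then $r$ and its complement would both be recursively enumerable in $D_g$, contrary to the choice of $g$. By the omitting types theorem, $\Sigma$ has a countable model omitting all these types. Let $\cM'$ be its $\cL$-reduct, with $c_i$ identified with $g(i)$. Then $\cM'\succ\cM$ and (1)--(3) hold. The functions $H_W$ witness recursive saturation.
\end{proof}

The Main Lemma already separates the two classes in cardinality $\aleph_1$: apply it to $(M,S)$, where $S$ is an inductive $c$-truth class with $c$ nonstandard, and use Lemmata \ref{partial} and \ref{separable}. Larger models require another argument, since a proper cut of uncountable cofinality is always separable. The point will be that it suffices to control the separable subsets of one initial segment.

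\begin{stw}\label{stretch}
Let $\cM\models\PA^*$ be countable, and suppose that no truth class is definable in $\cM$. Then there is $\cN\succ\cM$ of cardinality $\aleph_1$ with the following property. If $\cK$ is the union of a conservative chain which starts with $\cN$ and whose length has uncountable cofinality, then $K\notin\fCT$.
\end{stw}

\begin{proof}
For an $\cL$-formula $\theta(x,y)$, consider the set of $k\in M$ such that $\theta(\cdot,b)$ defines a $k$-truth class for some $b$. This set is bounded. Otherwise, by (T2), the union of all these partial truth classes would be a definable truth class.

Take a countable $\cM_1\succ\cM$ with an element $d$ above $M$. By the previous paragraph, no $d$-truth class is definable in any elementary extension of $\cM_1$. Let $\cN\succ\cM_1$ be given by the Main Lemma, and let $\cK$ be as in the statement.

Suppose that $T$ is a truth class on $K$. For a $K$-definable function $f$, the set $Y=\{k\leq d:f(k)\in T\}$ is separable in $K$ by Lemma \ref{separable}. Since $K$ is an end extension of $N$, we have $Y\subseteq N$ and $\SSy(K)=\SSy(N)$. So $Y$ is separable in $N$, hence definable in $\cN$, hence coded. Also, by Fact \ref{classless}, every piecewise coded subset of $K$ is definable in $\cK$ and therefore inductive.

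Both hypotheses of Lemma \ref{climb} thus hold, and $\tau_d^T$ is a piecewise coded $d$-truth class. By Fact \ref{classless} it is definable in $\cK$. This contradicts the choice of $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{partial}, there is a countable $M'\succ M$ with an inductive $c$-truth class $S$, where $c$ is nonstandard, and $(M',S)$ defines no truth class. Apply Proposition \ref{stretch} to $(M',S)$ to get $\cN$. By Fact \ref{mds}, build a conservative chain of length $\kappa+\omega_1$ starting with $\cN$, without raising the cardinality at successor steps. Its union $\cK$ has cardinality $\kappa$, and $K\notin\fCT$. Since $\cK\succ(M',S)$, we have $K\in\fUTB$. For the last claim use a chain of length $\kappa$.
\end{proof}

The same tools tell us which theories guarantee expandability to $\CT^-$.

\begin{cor}\label{theories}
For a theory $Th\supseteq\PA$ in a countable language, the following are equivalent:
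\begin{enumerate}
\item $\mathfrak{Th}\subseteq\fCT$;
\item every model in $\mathfrak{Th}$ of cardinality $\aleph_1$ belongs to $\fCT$;
\item for some formula $\theta(x,y)$, $Th$ proves that there is $y$ for which $\theta(\cdot,y)$ is a truth class.
\end{enumerate}
If $Th$ contains full induction, then $\aleph_1$ may be replaced in (2) by any uncountable cardinal.
\end{cor}

\begin{proof}
Only (2)$\Rightarrow$(3) needs proof. Being a truth class is expressed by one sentence, and finitely many formulae $\theta$ can be merged into one by pairing. So if (3) fails, compactness gives a countable $\cM\models Th$ which defines no truth class. Neither does any elementary extension of $\cM$. By Lemma \ref{separable}, the extension given by the Main Lemma has no truth class at all. For the last claim use Proposition \ref{stretch} and a chain of length $\kappa+\omega_1$.
\end{proof}

In particular, a countable theory with full induction whose models all expand to $\CT^-$ proves every arithmetical consequence of $\CT$, including $\Con(\PA)$. As $\CT^-$ is conservative over $\PA$, no such theory satisfies $\mathfrak{Th}=\fCT$.

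\section{Limits of the separation and closure properties}\label{sect: limits}

The first part of the next theorem shows that Theorem \ref{main} fails for uncountable base models.

\begin{thm}\label{positive}
Let $M\in\fUTB$. Each of the following conditions implies $M\in\fCT$:
\begin{enumerate}
\item $M$ has an $\aleph_1$-saturated elementary submodel;
\item $\SSy(M)$ is countable and closed under the Turing jump.
\end{enumerate}
\end{thm}

We will cut every formula down to a small depth, coherently with its subformulae, and evaluate the result by a partial truth class. The finite approximations involved are related to those of \cite{KKL} and \cite{EV}.

\begin{defin}
A \df{system} is a set $D$ with two partial functions $x\mapsto x/0$ and $x\mapsto x/1$ such that $x/u\neq x$ for every nonempty standard binary word $u$. Here $x/u$ is defined by iteration. A map $f$ between systems is a \df{homomorphism} if, whenever $x/i$ is defined, $f(x)/i$ is defined and equals $f(x/i)$.

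A \df{tree} of $M$ is a nonempty coded set $\sigma$ of binary words of $M$, closed under initial segments. Its height $h(\sigma)$ is the maximal length of a word in $\sigma$. For $u\in\sigma$ put $\sigma/u=\{w:uw\in\sigma\}$. The trees of $M$ form a system $D_M$.
\end{defin}

\begin{lem}\label{prune}
Suppose that $M$ has a $(c+1)$-truth class $S$, and that there is a homomorphism $f:D_M\to D_M$ whose values have height less than $c$. Then $M\in\fCT$.
\end{lem}

\begin{proof}
For a formula $\phi$ of $M$, let $\sigma_\phi$ be the tree of addresses of its subformula occurrences; the argument of a negation or a quantifier has address $0$. Let $\phi'$ be obtained from $\phi$ by replacing with $0=0$ each maximal subformula occurrence whose address is not in $f(\sigma_\phi)$. Then $\phi'$ has depth at most $c$, and $\phi'=\phi$ for atomic $\phi$. Since $f$ is a homomorphism,
$$(\neg\phi)'=\neg\phi',\qquad(\phi\otimes\psi)'=\phi'\otimes\psi',\qquad(Qx\,\phi)'=Qx\,\phi'.$$
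Substituting a closed term does not change $\sigma_\phi$, so $(\phi(t))'=\phi'(t)$. Hence the sentences $\phi$ with $\phi'\in S$ form a truth class.
\end{proof}

Let $J\models\PA$ and let $c\in J$ be nonstandard. Call a tree $\rho$ of $J$ \df{low} if $n\cdot h(\rho)<c$ for all $n\in\omega$.

\begin{lem}\label{step}
Let $D$ be a system, let $F\subseteq D$ be closed under both functions, and let $f:F\to D_J$ be a homomorphism with low values. For $x\in D$, let $q_x(\rho)$ be the type consisting of the following conditions, where $u,w$ range over standard words:
\begin{itemize}
\item[(a)] $\rho$ is a low tree;
\item[(b)] $u\in\rho$, whenever $x/u$ is defined;
\item[(c)] $\rho/u=\rho/w$, whenever $x/u=x/w$;
\item[(d)] $\rho/u=f(x/u)$, whenever $x/u\in F$.
\end{itemize}
Then $q_x$ is finitely satisfiable in $J$. If $\rho$ realises it, then $x/u\mapsto\rho/u$ extends $f$ to a homomorphism with low values on the closure of $F\cup\{x\}$.
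\end{lem}

\begin{proof}
The last claim is immediate. Fix $n\in\omega$ and let $G=\{x/u:|u|\leq n\}$. This set is finite and has no cycles, so we can define $g$ on it by recursion. Put $g(y)=f(y)$ if $y\in F$. Otherwise let $g(y)$ consist of the empty word and the words $iw$ with $y/i\in G$ and $w\in g(y/i)$. All values of $g$ are low, and $g(y)/i=g(y/i)$ whenever $y,y/i\in G$. So $g(x)$ satisfies (a), and it satisfies (b)--(d) for words of length at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Fix a $(c+1)$-truth class on $M$ with $c$ nonstandard. By Lemma \ref{prune}, it is enough to find a homomorphism from $D_M$ to $D_M$ with low values.

(1) Let $J_0\preceq M$ be $\aleph_1$-saturated. We first arrange that $c$ belongs to an $\aleph_1$-saturated $J\preceq M$. If $J_0$ has a nonstandard element $\leq c$, replace $c$ by that element, restrict the partial truth class, and put $J=J_0$.

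Otherwise $c$ is below all nonstandard elements of $J_0$. For a formula $\theta(x)$ over $J_0$ put $\theta^\omega=\{n\in\omega:J_0\models\theta(n)\}$. If $\theta^\omega=\eta^\omega$, then by overspill $\theta$ and $\eta$ agree below some nonstandard element of $J_0$, and so they agree at $c$ in $M$. Every subset of $\omega$ has the form $\theta^\omega$. Therefore $\mathcal U=\{\theta^\omega:M\models\theta(c)\}$ is a nonprincipal ultrafilter on $\omega$. Every map from $\omega$ to $J_0$ is the restriction of a $J_0$-definable function $t$. By Łoś's theorem, $t\res\omega\mapsto t(c)$ induces an elementary embedding of $J_0^\omega/\mathcal U$ into $M$. Its image $J$ is $\aleph_1$-saturated and contains $c$.

Now apply Lemma \ref{step} with $D=D_M$. Each $q_x$ has countably many parameters, so it is realised in $J$. Transfinite recursion gives a homomorphism from $D_M$ to $D_J\subseteq D_M$ with low values.

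(2) Let $D$ be the set of parameter-free types of trees of $M$, with $\tp(\sigma)/i=\tp(\sigma/i)$. This is a system. Indeed, if $u\in\sigma$ is a nonempty standard word, then the greatest $k$ with $u^k\in\sigma$ drops by one on passing to $\sigma/u$, and the parity of $k$ is recorded in the type. By Fact \ref{sat} we have $D\subseteq\SSy(M)$, so we can list $D$ as $x_0,x_1,\ldots$.

Apply Lemma \ref{step} successively to these elements, with $J=M$. At stage $n$, the set $F$ is the closure of $\{x_j:j<n\}$, so (d) can be written as
$$\rho/u=f(x_j)/w,\quad\text{whenever }j<n\text{ and }x_n/u=x_j/w.$$
Thus $q_{x_n}$ has finitely many parameters and is arithmetical in $x_0,\ldots,x_n$. It therefore belongs to $\SSy(M)$ and is realised. We obtain a homomorphism from $D$ to $D_M$ with low values. Compose it with the homomorphism $\sigma\mapsto\tp(\sigma)$.
\end{proof}

We can now settle the conjectures of \cite{LW}.

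\begin{thm}\label{closure}
Let $U$ be a consistent completion of $\PA$.
\begin{enumerate}
\item Every model in $\fUTB$, and so every model in $\fCT$, has a proper elementary end extension in $\fCT$.
\item Some model of $U$ in $\fCT$ has a cofinal elementary extension outside $\fCT$.
\item All recursively saturated models of $U$ of countable cofinality belong to $\fCT$ if and only if $U+\CT_0$ is consistent.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $(M,V)\models\UTB$, and let $(\phi_i)$ be a primitive recursive enumeration of the arithmetical formulae. Let $\Theta_n$ be the set of sentences in $V$ obtained by substituting numerals of $M$ into some $\phi_i$ with $i<n$. For each standard $k$, $\PA$ proves the consistency of $\IS$ together with all true $\Pi_k$ sentences \cite[Section I.4]{HP}. Hence $(M,V)\models\Con(\IS+\Theta_n)$ for all standard $n$. By overspill this holds for some nonstandard $n=e$.

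By Fact \ref{leigh}, applied in $M$ to negations of finite conjunctions from $\Theta_e$, the theory $\CT^-[\IS]+\Theta_e$ is consistent in $(M,V)$. It remains consistent after adding a constant $z$ and the axioms $z>\num{a}$ for $a\in M$. The arithmetised completeness theorem, applied in $(M,V)\models\PA^*$, gives a model $(K,T)$ of this theory in which the values of the numerals of $M$ form an initial segment. This segment is proper because of $z$, and it is an elementary copy of $M$ because of $\Theta_e$. In particular $K\models\PA$, and so $(K,T)\models\CT^-$.

(2) Take a countable $\cM_0=(M_0,S)$ such that $M_0\models U$, $S$ is an inductive $c$-truth class with $c$ nonstandard, and $\SSy(M_0)$ is closed under the jump. A suitable countable elementary substructure of an $\aleph_1$-saturated such pair will do. By Lemma \ref{partial}, Proposition \ref{stretch} applies to $\cM_0$ and gives $\cN$.

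Let $p$ be the type over $\cM_0$ of a new element of a conservative extension. It is a definable type, and its defining scheme yields a nonalgebraic type over every elementary extension of $\cM_0$. Build a conservative chain $(\cK_\alpha)_{\alpha<\omega_1}$ with $\cK_0=\cN$, letting $\cK_{\alpha+1}$ be generated over $\cK_\alpha$ by a realisation $a_\alpha$ of this type. Its union $\cK$ satisfies $K\notin\fCT$.

Let $\cM_\alpha\prec\cK$ be the Skolem closure of $M_0\cup\{a_\beta:\beta<\alpha\}$, and put $\cM=\cM_{\omega_1}$. The type of $a_\alpha$ over $\cM_\alpha$ is given by the same scheme, so the $\cM_\alpha$ also form a conservative chain. Thus $M\in\fUTB$ and $\SSy(M)=\SSy(M_0)$, and Theorem \ref{positive}(2) gives $M\in\fCT$. Finally, $M$ is cofinal in $K$, since $a_\alpha$ lies above $K_\alpha$.

(3) Assume that all such models belong to $\fCT$. Let $M\models U$ be countable and recursively saturated, and let $N\succ M$ be given by the Main Lemma for $\cL=\cL_{\PA}$. Let $K$ be the initial segment of $N$ in which $M$ is cofinal. By Fact \ref{cofinal}, $K\preceq N$ is recursively saturated. It has countable cofinality, so it has a truth class $T$.

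Let $b\in K$ be nonstandard and put $Y=T\cap[0,b]$. For $s\in N$, the sequence $\langle\min((s)_i,b+1):i<b\rangle$ is coded in $K$, and it enters $Y$ at the same standard positions as $s$. By Lemma \ref{separable}, $Y$ is separable in $N$. Hence it is definable in $N$, and so it is coded in $K$. Thus $(K,T)\models U+\CT_0$.

Conversely, assume that $U+\CT_0$ is consistent, and let $K\models U$ be recursively saturated of countable cofinality. Choose a countable recursively saturated cofinal $M\preceq K$. By resplendency there is a piecewise coded truth class $T$ on $M$. By Lemma \ref{comm}, each $\phi^T$ is a preimage of $T$ under a definable function, so it is piecewise coded. By the last part of the same lemma, every structure $(M,\phi^T,\psi^T)$ then satisfies $\PA^*$.

By Lemma \ref{climb} and (T2), the sets $S_k=\tau_k^T$, for $k\in M$, are inductive $k$-truth classes with $S_k=S_l\res k$ for $k\leq l$. Extend them to $k$-truth classes $\overline{S_k}$ on $K$ by Fact \ref{cofinal}(3). By uniqueness, $\overline{S_k}=\overline{S_l}\res k$. Since $M$ is cofinal in $K$, the union $\bigcup_{k\in M}\overline{S_k}$ is a truth class on $K$.
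\end{proof}

Both alternatives in (3) occur. True arithmetic is consistent with $\CT_0$, while $\CT_0$ proves $\Con(\PA)$ \cite{WL}. In fact the arithmetical consequences of $\CT_0$ are axiomatised by the finite iterations of uniform reflection over $\PA$; see \cite{Lelyk}.

We end with two questions which our arguments do not answer.
\begin{enumerate}
\item Does every $\omega_1$-like model in $\fUTB$ belong to $\fCT$? By Theorem \ref{positive}, the standard system of a counterexample cannot be closed under the jump.
\item Can $\aleph_1$ be replaced by an arbitrary uncountable cardinal in Corollary \ref{theories} when $Th$ lacks full induction?
\end{enumerate}

\end{document}
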